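\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\kk}{\mathfrak k}
\newcommand{\tor}{\mathfrak t}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ii}{\mathcal I}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
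\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Holonomy groups defined by closed forms]{The Fr\"olicher-Nijenhuis bracket and the holonomy groups defined by closed forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all irreducible Riemannian holonomy groups $G$ for which the intrinsic torsion of a $G$-structure is determined by the exterior derivatives of its invariant forms. This holds with the exception of three infinite families and seven further groups. In particular, a closed $\Spin(9)$-form is parallel, and so is a harmonic Cartan $3$-form of any compact simple Lie algebra other than $\su(3)$ and $\so(5)$. We also compute the Fr\"olicher-Nijenhuis bracket of the cross products given by a harmonic invariant form and its Hodge dual.
\end{abstract}

\maketitle

\section{Introduction}

Let $G\subset SO(n)$ be compact and connected. A $G$-structure on a manifold $M^n$ turns each $G$-invariant form on $\R^n$ into a differential form on $M$. We call these the \emph{invariant forms} of the structure. If the structure is torsion-free, they are parallel and hence closed. Following Bryant \cite{Br}, $G$ is called \emph{strongly admissible} if the converse holds. We use the pointwise form of this condition: whenever the exterior derivatives of all invariant forms vanish at a point, so does the intrinsic torsion.

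Which holonomy groups are strongly admissible? For the non-symmetric holonomies the answer was found case by case. It is positive for $G_2$ and $\Spin(7)$ by Fern\'andez-Gray \cite{FG} and Fern\'andez \cite{Fe}, for $SU(m)$ and $Sp(m)$ (see \cite{Br,Hi1}), and for $Sp(m)Sp(1)$, $m\ge3$, by Swann \cite{Sw}. It is negative for $U(m)$, because of almost K\"ahler geometry, and for $Sp(2)Sp(1)$; see \cite{Sa,CMS,Fo}.

The remaining irreducible holonomy groups are isotropy groups of symmetric spaces, namely $\Spin(9)$ and the groups of rank at least two. The torsion classes of $\Spin(9)$-structures were described by Friedrich \cite{Fr}. Hitchin \cite{Hi2} and Witt \cite{Wi} studied $PSU(3)$-structures with harmonic $3$-form, which need not be torsion-free, and L\^e \cite{Le} studied the Cartan $3$-forms of arbitrary simple Lie algebras. To our knowledge the question has remained open for these groups, apart from a few small cases. Our main result answers it for all of them.

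\begin{theorem}\label{thm:main}
Let $G\subset SO(n)$ be the restricted holonomy group of a locally irreducible Riemannian manifold. Then $G$ is strongly admissible if and only if it is none of the following.
\begin{enumerate}
\item $U(m)$ on $\R^{2m}$ $(m\ge2)$, \ $SO(2)SO(q)$ on $\R^{2q}$ $(q\ge3)$, \ $S(U(2)U(q))$ on $\R^{4q}$ $(q\ge3)$.
\item $Sp(2)Sp(1)$ on $\R^8$, \ $PSU(3)$ on $\R^8$.
\item $SO(3)$ on $\R^5$, \ $SO(4)$ on $\R^8$. These belong to $SU(3)/SO(3)$ and $G_2/SO(4)$.
\item $SO(3)SO(3)$ on $\R^9$, \ $SO(5)$ on $\so(5)$, \ $U(3)$ on $S^2\C^3$.
\end{enumerate}
\end{theorem}

For the groups in (1)--(3) we also give structures with non-zero torsion whose invariant forms are closed everywhere. For the three groups in (4) we prove only the failure at a point, which is what the theorem asserts.

Often a single form suffices, and the conclusion is very rigid.

\begin{theorem}\label{thm:applications}
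\begin{enumerate}
\item The $8$-form $\Phi$ of a $\Spin(9)$-structure on $M^{16}$ satisfies $|\nabla\Phi|\le4|d\Phi|$ at every point.
\item Let $K$ be a compact simple Lie group with dual Coxeter number $h^\vee\ge4$, i.e., with Lie algebra other than $\su(2),\su(3),\so(5)$. The Cartan $3$-form $\rho$ of an $\Ad(K)$-structure satisfies
\[
\Big(1-\frac3{h^\vee}\Big)|\nabla\rho|^2\le2\big(|d\rho|^2+|d^*\rho|^2\big).
\]
\item Let $G$ be the isotropy group of the Cayley plane or of an irreducible symmetric space of rank at least two, not listed in Theorem \ref{thm:main}. A connected manifold with a $G$-structure whose invariant forms are closed is flat, or locally homothetic to that symmetric space or to its dual.
\end{enumerate}
\end{theorem}

Kawai, L\^e and Schwachh\"ofer \cite{KLS} raise an index of a form $\Psi$ to obtain a cross product $\delta\Psi\in\Omega^*(M,TM)$, and show that the torsion of a $G_2$-structure $\varphi$ is measured by the Fr\"olicher-Nijenhuis bracket of $\delta\varphi$ and $\delta{*\varphi}$. We compute this bracket for an arbitrary harmonic invariant form. It plays the role of the Nijenhuis tensor of an almost K\"ahler manifold.

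\begin{theorem}\label{thm:bracket}
Let $G\subset SO(n)$ act irreducibly, and let $\Psi$ be an invariant $k$-form of a $G$-structure, $0<k<n$, with $d\Psi=0$ and $d^*\Psi=0$ at $x\in M$. Then the following are equivalent.
\begin{enumerate}
\item $(\nabla\Psi)_x=0$.
\item $[\delta\Psi,\delta{*\Psi}]^{FN}_x=0$.
\end{enumerate}
\end{theorem}

In fact, the bracket is equivalent to the tensor $H_\Psi\xi$, where $\xi$ is the intrinsic torsion and $H_\Psi$ is the endomorphism of $\so(n)$ with $\la H_\Psi A,B\ra=\la A\Psi,B\Psi\ra$. So it sees $\Psi$ only through $H_\Psi$, whatever the degree of $\Psi$. The proof of Theorem \ref{thm:main} works with this tensor. We show that $|d\Psi|^2+|d^*\Psi|^2$ also depends only on $\xi$ and $H_\Psi$, and linearly on the latter. This reduces the problem to an inequality between weights, and no invariant form has to be written down.

The quantity $|d\Psi|^2+|d^*\Psi|^2-|\nabla\Psi|^2$ was evaluated for $U(m)$, $SU(m)$, $G_2$ and $\Spin(7)$ by Bor and Hern\'andez Lamoneda \cite{BH}, for use in integral formulas. The Casimir-type operator below is the conformal weight operator known from Weitzenb\"ock formulas \cite{SW}. The known cases of Theorem \ref{thm:main} are reproved along the way.

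Section \ref{sec:pre} fixes the notation. In Section \ref{sec:bracket} we prove Theorem \ref{thm:bracket} and a criterion for strong admissibility. Section \ref{sec:positive} applies the criterion to the holonomy groups, and Section \ref{sec:exceptions} treats the exceptions. The computations with weights are in the appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{The Fr\"olicher-Nijenhuis bracket}

We identify vectors and covectors by the metric. Throughout, $(e_a)$ is an oriented orthonormal basis, $\imath_a$ is contraction with $e_a$, and repeated indices are summed.

A vector-valued form $K=\alpha\otimes v$ acts on forms by the derivation $\imath_K=\alpha\wedge\imath_v$. With $\mathcal L_K=[\imath_K,d]$, the Fr\"olicher-Nijenhuis bracket \cite{FN} is characterized by $\mathcal L_{[K_1,K_2]^{FN}}=[\mathcal L_{K_1},\mathcal L_{K_2}]$. The \emph{cross product} of a form $\Psi$ is $\delta\Psi:=\imath_a\Psi\otimes e_a$.

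The bracket of two cross products is expressed by the Levi-Civita connection in \cite[Proposition 2.2]{KLS}. Substituting $e_b\wedge\imath_a\nabla_b\Psi=\nabla_a\Psi-\imath_ad\Psi$ there gives the following.

\begin{proposition}\label{prop:KLS}
Let $\Psi_1$ and $\Psi_2$ be forms with $d\Psi_1=0$ and $d\Psi_2=0$ at $x$, and let $k=\deg\Psi_1$. Then $[\delta\Psi_1,\delta\Psi_2]^{FN}_x=N_j\otimes e_j$, where
\begin{align*}
N_j={}&\imath_a\Psi_1\wedge\imath_j\nabla_a\Psi_2-\imath_j\nabla_a\Psi_1\wedge\imath_a\Psi_2\\
&+(-1)^k\big(\nabla_a\Psi_1\wedge\imath_j\imath_a\Psi_2+\imath_j\imath_a\Psi_1\wedge\nabla_a\Psi_2\big).
\end{align*}
\end{proposition}

\subsection{The torsion of a $G$-structure}

Let $V=\R^n$. We identify $\Lambda^2V$ with $\so(V)$ so that $v\wedge w$ acts on $\Lambda^*V$ as the derivation
\begin{equation}\label{eq:action}
(v\wedge w)\Psi=w\wedge\imath_v\Psi-v\wedge\imath_w\Psi .
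\end{equation}
The elements $E_{ab}:=e_a\wedge e_b$, $a<b$, are orthonormal, and $\la A,E_{ab}\ra=\la Ae_a,e_b\ra$. Let $\g\subset\so(V)$ be the Lie algebra of $G$, let $\m:=\g^\perp$, and let $\pi_\g,\pi_\m$ be the orthogonal projections. We write $\Ii:=(\Lambda^*V)^G$.

For $X=e_a\otimes X_a\in V\otimes\Lambda^*V$ put $\alt X:=e_a\wedge X_a$ and $\tr X:=\imath_aX_a$. From $\imath_b(e_a\wedge\alpha)=\delta_{ab}\alpha-e_a\wedge\imath_b\alpha$ and (\ref{eq:action}) we get
\begin{equation}\label{eq:alttr}
\la\alt X,\alt Y\ra+\la\tr X,\tr Y\ra=\la X,Y\ra+\la E_{ab}X_a,Y_b\ra .
\end{equation}

The \emph{intrinsic torsion} of a $G$-structure at $x$ is the $\m$-component $\xi=e_a\otimes\xi_a\in V\otimes\m$ of the Levi-Civita connection form in a $G$-frame. For $\Psi\in\Ii$,
\begin{equation}\label{eq:dPsi}
\nabla_a\Psi=\xi_a\Psi,\qquad d\Psi=e_a\wedge\xi_a\Psi,\qquad d^*\Psi=-\imath_a(\xi_a\Psi).
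\end{equation}
Every $\xi\in V\otimes\m$ occurs, as is seen from the frame $\exp(x^a\xi_a)$ at the origin of Euclidean space. Hence $G$ is strongly admissible if and only if no $\xi\ne0$ satisfies $e_a\wedge\xi_a\Psi=0$ for all $\Psi\in\Ii$. Since $*\Ii=\Ii$, if all invariant forms are closed at $x$, they are also coclosed at $x$.

\section{Cross products and harmonic forms}\label{sec:bracket}

\begin{definition}
For $\Psi\in\Ii$, not necessarily homogeneous, let $H_\Psi$ be the symmetric endomorphism of $\so(V)$ given by
\[
\la H_\Psi A,B\ra=\la A\Psi,B\Psi\ra .
\]
Let $\Hh$ be the linear span of all $H_\Psi$.
\end{definition}

Each $H_\Psi$ is $G$-equivariant and positive semidefinite, and it vanishes on $\g$. We write $H\xi:=e_a\otimes H\xi_a$. Note that $\la H_\Psi\xi,\xi\ra=|\nabla\Psi|^2$.

\subsection{The Fr\"olicher-Nijenhuis bracket of a harmonic form}

\begin{proposition}\label{prop:bracket}
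Under the hypotheses of Theorem \ref{thm:bracket}, let $J_a:=H_\Psi\xi_a$ and $[\delta\Psi,\delta{*\Psi}]^{FN}_x=N_j\otimes e_j$. Then
\begin{equation}\label{eq:bracket}
*(e_b\wedge e_c\wedge N_j)=2(-1)^{k+1}\la J_be_c-J_ce_b,e_j\ra .
\end{equation}
\end{proposition}

\begin{proof}
Put $X_a=\xi_a\Psi$, so that $\alt X=0$, $\tr X=0$ and $\la X_a,\Psi\ra=0$. Put $\mu_a(v,w)=\la\imath_v\Psi,\imath_wX_a\ra$. By irreducibility, $\la\imath_v\Psi,\imath_w\Psi\ra$ is a multiple of $\la v,w\ra$, so it does not change along the $SO(V)$-orbit of $\Psi$. Differentiation shows that $\mu_a$ is skew. By (\ref{eq:action}),
\begin{equation}\label{eq:Jmu}
\la J_av,w\ra=2\mu_a(v,w).
\end{equation}

If $\gamma,\alpha,\alpha'$ have degrees $k,k+1,k+2$, then contracting forms of degree $n+1$ yields
\[
\alpha\wedge\imath_j{*\gamma}=(-1)^k\la\imath_j\alpha,\gamma\ra\vol,\qquad
\alpha'\wedge\imath_j\imath_a{*\gamma}=-\la\imath_a\imath_j\alpha',\gamma\ra\vol .
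\]
Thus, with $\eta=e_b\wedge e_c$, Proposition \ref{prop:KLS} gives
\begin{equation}\label{eq:four}
\begin{split}
(-1)^k*(\eta\wedge N_j)={}&\la\imath_j(\eta\wedge\imath_a\Psi),X_a\ra-\la\imath_a(\eta\wedge\imath_jX_a),\Psi\ra\\
&-\la\imath_a\imath_j(\eta\wedge X_a),\Psi\ra+\la\eta\wedge\imath_j\imath_a\Psi,X_a\ra .
\end{split}
\end{equation}
We show that each of the four summands equals
\[
W:=\mu_b(e_j,e_c)-\mu_c(e_j,e_b).
\]

Applying $\imath_c\imath_b$ to $\alt X=0$ gives $e_a\wedge\imath_c\imath_bX_a=\imath_bX_c-\imath_cX_b$. So the last summand is
\[
\la\imath_j\imath_a\Psi,\imath_c\imath_bX_a\ra=-\la\imath_j\Psi,e_a\wedge\imath_c\imath_bX_a\ra=W .
\]
The first summand differs from the last by
\[
\mu_a(e_a,\imath_j\eta)=-\mu_a(\imath_j\eta,e_a)=-\la\imath_{\imath_j\eta}\Psi,\tr X\ra=0.
\]
Finally, because $\tr X=0$ and $\la X_a,\Psi\ra=0$, the second and the third summand both reduce to
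\[
-\la\imath_a\eta\wedge\imath_jX_a,\Psi\ra=-\mu_b(e_c,e_j)+\mu_c(e_b,e_j)=W .
\]
Hence (\ref{eq:four}) equals $4W$, and (\ref{eq:bracket}) follows from (\ref{eq:Jmu}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bracket}]
By (\ref{eq:bracket}), the bracket vanishes if and only if $\la J_be_c,e_j\ra$ is symmetric in $b,c$. As it is skew in $c,j$, this means $H_\Psi\xi=0$. Since $H_\Psi$ is semidefinite, this is equivalent to $|\nabla\Psi|^2=\la H_\Psi\xi,\xi\ra=0$.
\end{proof}

\subsection{A quadratic identity}

For an endomorphism $H$ of $\so(V)$ and $\xi\in V\otimes\m$, define
\[
q_H(\xi):=\la\alt\xi,\alt H\xi\ra+\la\tr\xi,\tr H\xi\ra-\tfrac12\la[\xi_a,\xi_b],HE_{ab}\ra .
\]
This expression is linear in $H$.

\begin{proposition}\label{prop:identity}
Every invariant form $\Psi$ of a $G$-structure satisfies
\[
|d\Psi|^2+|d^*\Psi|^2=q_{H_\Psi}(\xi).
\]
\end{proposition}

\begin{proof}
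Write $H=H_\Psi$ and $t(A,B,B')=\la AB\Psi,B'\Psi\ra$ for $A,B,B'\in\so(V)$. Then $t$ is skew in its last two arguments. Commuting the derivations $A$ and $B$ gives
\[
t(A,B,B')-t(B,A,B')=\la[A,B],HB'\ra .
\]
As in the Koszul formula, these two properties imply
\[
2t(A,B,B')=\la[A,B],HB'\ra-\la[B,B'],HA\ra+\la[B',A],HB\ra .
\]
By (\ref{eq:dPsi}) and (\ref{eq:alttr}) with $X_a=Y_a=\xi_a\Psi$,
\begin{align*}
|d\Psi|^2+|d^*\Psi|^2&=\la\xi,H\xi\ra+t(E_{ab},\xi_a,\xi_b)\\
&=\la\xi,H\xi\ra+\la[E_{ab},\xi_a],H\xi_b\ra-\tfrac12\la[\xi_a,\xi_b],HE_{ab}\ra .
\end{align*}
Now apply (\ref{eq:alttr}) to $X=\xi$ and $Y=H\xi$.
\end{proof}

Let $\tor\subset\g$ be a maximal abelian subalgebra. We regard weights as real linear forms on $\tor$ and denote by $(\cdot,\cdot)$ the inner product dual to that of $\tor\subset\so(V)$. For $\m\ne0$ define
\[
\kappa(G):=\max\{(\beta,\nu)\mid\beta\text{ a weight of }V_\C,\ \nu\text{ a weight of }\m_\C\}.
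\]

\begin{proposition}\label{prop:criterion}
For all $\xi\in V\otimes\m$,
\begin{equation}\label{eq:estimate}
2q_{\pi_\m}(\xi)\ge|\alt\xi|^2+|\tr\xi|^2+(1-\kappa(G))|\xi|^2 .
\end{equation}
In particular, if $\pi_\m\in\Hh$ and $\kappa(G)<1$, then $G$ is strongly admissible.
\end{proposition}

\begin{proof}
Let $(Y_i)$ be an orthonormal basis of $\g$, and define $C$ on $V\otimes\m$ by $C(v\otimes A)=Y_iv\otimes[Y_i,A]$. By the invariance of the inner product and (\ref{eq:alttr}),
\begin{align*}
\la[\xi_a,\xi_b],E_{ab}\ra&=\la[E_{ab},\xi_a],\xi_b\ra=|\alt\xi|^2+|\tr\xi|^2-|\xi|^2,\\
\la[\xi_a,\xi_b],\pi_\g E_{ab}\ra&=\la Y_ie_a,e_b\ra\la[Y_i,\xi_a],\xi_b\ra=\la C\xi,\xi\ra .
\end{align*}
Since $\pi_\m=\mathrm{id}-\pi_\g$, we obtain
\begin{equation}\label{eq:normal}
2q_{\pi_\m}(\xi)=|\alt\xi|^2+|\tr\xi|^2+|\xi|^2+\la C\xi,\xi\ra .
\end{equation}

The Casimir operator $-Y_i^2$ acts on the irreducible module of highest weight $\nu$ by $c_\nu=(\nu,\nu+2\varrho)$, where $\varrho$ is half the sum of the positive roots. Consider irreducible summands of $V_\C$ and $\m_\C$ with highest weights $\lambda$ and $\mu$. On a summand of highest weight $\nu$ in their tensor product, $C$ acts by $\frac12(c_\lambda+c_\mu-c_\nu)$. As $c_\nu\le c_{\lambda+\mu}$, this is at least $-(\lambda,\mu)\ge-\kappa(G)$. This proves (\ref{eq:estimate}).

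If all invariant forms are closed at $x$, then $q_H(\xi)=0$ for all $H\in\Hh$ by Proposition \ref{prop:identity}. Taking $H=\pi_\m$ gives $\xi=0$.
\end{proof}

\section{The strongly admissible holonomy groups}\label{sec:positive}

By the classifications of Berger and Cartan \cite[Chapters 7 and 10]{Be}, a group as in Theorem \ref{thm:main} is one of $SO(n)$, $SU(m)$, $Sp(m)$, $G_2$, $\Spin(7)$, or the isotropy group of an irreducible simply connected compact symmetric space. We use Cartan's labels for the latter. For $SO(n)$ we have $\m=0$, and there is nothing to prove. Removing $SO(n)$ and the groups listed in Theorem \ref{thm:main}, we are left with three classes.
\begin{enumerate}
\item[(A)] $SU(2)$, $G_2$, $\Spin(7)$; $Sp(m)Sp(1)$ with $m\ge3$; $\Ad(K)$ with $h^\vee\ge4$; $SO(\ell)$ on $S^2_0\R^\ell$ with $\ell\ge5$; $Sp(\ell)$ on $\Lambda^2_0\C^{2\ell}$ with $\ell\ge3$; EI, EIV, EV, EVIII, FII.
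\item[(B)] $SU(m)$ with $m\ge3$; $U(\ell)$ on $S^2\C^\ell$ with $\ell\ge4$; $U(\ell)$ on $\Lambda^2\C^\ell$ with $\ell\ge5$; EIII, EVII; $Sp(m)$ with $m\ge2$; FI, EII, EVI, EIX.
\item[(C)] The Grassmannians with $p\le q$: $SO(p)SO(q)$ with $p\ge3$, $q\ge4$; $S(U(p)U(q))$ with $p\ge3$; $Sp(p)Sp(q)$ with $p\ge2$.
\end{enumerate}

\subsection{The span of the endomorphisms $H_\Psi$}

We regard the elements of $\Hh$ also as quadratic forms. The normalizer of $G$ in $O(V)$ acts on $\Ii$, so $\Hh$ is stable under averaging over its closed subgroups. For a symmetric space, $\Ii$ is isomorphic to the real cohomology of the compact form. For the Grassmannians we shall use the following source of invariant forms.

\begin{lemma}\label{lem:spinors}
Let $\Sigma$ be the complex spinor module of $V$, let $\kk\subset\g$ be an ideal, and let $P,Q\in\End(\Sigma)$ be the projections onto two different $\kk$-isotypic components. Then the quadratic form $A\mapsto|PAQ|^2$ belongs to $\Hh$. It vanishes on a $\kk$-submodule $U\subset\m$ unless the type of $P$ occurs in the tensor product of $U_\C$ and the type of $Q$.
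\end{lemma}

\begin{proof}
As a unitary $\so(V)$-module, $\End(\Sigma)$ is $\Lambda^*V_\C$ for even $n$ and $\Lambda^{ev}V_\C$ for odd $n$, up to a constant factor in the metric. The projections commute with $\g$, so they are complex invariant forms. Polarizing, and taking real and imaginary parts, we see that $A\mapsto\mathrm{Re}\,\la[A,P],[A,Q]\ra$ lies in $\Hh$. Since $PQ=0$ and $A$ is skew-Hermitian, this quadratic form equals $-2|PAQ|^2$. The last assertion holds because the action $U_\C\otimes\Sigma\to\Sigma$ is $\kk$-equivariant.
\end{proof}

\begin{proposition}\label{prop:span}
For all groups in the classes {\rm(A), (B), (C)} we have $\pi_\m\in\Hh$.
\end{proposition}

\begin{proof}
\emph{Class} (A). For $G=SU(2)$, the module $\m$ is irreducible under the normalizer $SO(4)$. For all other groups of this class, $SO(V)/G$ is isotropy irreducible, i.e., $\m$ is an irreducible real $G$-module; see \cite{Wo1,WZ} or \cite[7.106, 7.107]{Be}.

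There is an invariant form of degree $0<k<n$. This is clear for $SU(2)$, $G_2$ and $\Spin(7)$. In the other cases it holds because the only irreducible simply connected compact symmetric spaces with the real cohomology of a sphere are the spheres and $SU(3)/SO(3)$ \cite{Wo2}. Such a form is not $SO(V)$-invariant. By Schur's lemma $H_\Psi$, averaged in the case of $SU(2)$, is a positive multiple of $\pi_\m$.

\emph{Class} (B). Here $G$ is a proper subgroup of $\tilde G=U(m)$ or $\tilde G=Sp(m)Sp(1)$. Write $\tilde\g=\g\oplus\m_1$ and $\m_2=\tilde\g^\perp$, with projections $\pi_1,\pi_2$. The modules $\m_1$ and $\m_2$ are irreducible and inequivalent under the normalizer of $G$ in $\tilde G$. For $SU(m)$ and $Sp(m)$ this normalizer is $\tilde G$, and the claim is standard. In the other cases it follows from the decompositions below, in which $W$ is the defining complex representation of $U(m)$ or $Sp(m)$.

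For $W=S^2\C^\ell$ and $W=\Lambda^2\C^\ell$, the module $\Lambda^2W$ is irreducible, and $W\otimes W^*$ is the sum of $\g_\C$ and one further irreducible module. In the exceptional cases the decompositions are as follows, where $\chi$ is the Euler characteristic.
\[
\begin{array}{c|c|c|c|c}
&m&W\otimes W^*\text{ resp. }S^2W&\Lambda^2W&\chi\\\hline
\text{EIII}&16&1+45+210&120&27\\
\text{EVII}&27&1+78+650&351&56\\\hline
\text{FI}&7&21+84&1+90&12\\
\text{EII}&10&35+175&1+189&36\\
\text{EVI}&16&66+462&1+495&63\\
\text{EIX}&28&133+1463&1+1539&120
\end{array}
\]
The central circle, respectively the factor $Sp(1)$, distinguishes $\m_1$ from $\m_2$.

The K\"ahler form, respectively the fundamental $4$-form of $\tilde G$, gives $\pi_2\in\Hh$. The $\tilde G$-invariant forms are the polynomials in this form, and they span a space of dimension $m+1$. But $\dim\Ii>m+1$. This is clear for $SU(m)$ and $Sp(m)$. Otherwise $\dim\Ii=\chi$, which is $2^\ell$ for $S^2\C^\ell$, is $2^{\ell-1}$ for $\Lambda^2\C^\ell$, and is listed in the table in the remaining cases. So some $H_\Psi$ does not vanish on $\m_1$. Its average is $c_1\pi_1+c_2\pi_2$ with $c_1>0$, whence $\pi_\m=\pi_1+\pi_2\in\Hh$.

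\emph{Class} (C). We use Lemma \ref{lem:spinors}, with $\kk=\spp(q)$, $\su(q)$ or $\so(q)$. If $W\subset V_\C$ is isotropic, then $\Lambda^2W\subset\so(V)_\C$ acts on $\Lambda^*W$ by exterior multiplication, up to a non-zero factor.

For $Sp(p)Sp(q)$ we have $V_\C=\C^{2p}\otimes\C^{2q}$. The module $\m$ has two irreducible summands, with complexifications
\[
S^2\C^{2p}\otimes\Lambda^2_0\C^{2q}\quad\text{and}\quad\Lambda^2_0\C^{2p}\otimes S^2\C^{2q}.
\]
Moreover, $\Sigma=\Lambda^*W$ with $W=\C^p\otimes\C^{2q}$. Let $Q$ be of trivial type, and let $P$ be of type $\Lambda^2_0\C^{2q}$ or $S^2\C^{2q}$. Then $|PAQ|^2$ vanishes on one summand of $\m$. It does not vanish on the other, as we see by applying $A\in\Lambda^2W$ to $1\in\Lambda^0W$. So both projections lie in $\Hh$.

For $S(U(p)U(q))$ we have $\Sigma=\Lambda^*W$ with $W=\C^p\otimes\C^q$. The module $\m$ is the sum of the inequivalent irreducible real modules
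\[
S^2\C^p\otimes\Lambda^2\C^q,\qquad\Lambda^2\C^p\otimes S^2\C^q,\qquad\su(p)\otimes\su(q).
\]
As $q\ge3$, no $\su(q)$-type occurs in two of them. The same argument, with $P$ of type $\Lambda^2\C^q$ or $S^2\C^q$, shows that the first two projections lie in $\Hh$. Since $\dim\Ii=\binom{p+q}p>pq+1$, some invariant form is not $U(pq)$-invariant, and this yields the third projection.

For $SO(p)SO(q)$ we have $\m=\m_1\oplus\m_2$, where
\[
\m_1=S^2_0\R^p\otimes\Lambda^2\R^q,\qquad\m_2=\Lambda^2\R^p\otimes S^2_0\R^q
\]
are irreducible and inequivalent under $O(p)\times O(q)$. Let $L\subset\C^p$ be maximal isotropic and $W=L\otimes\C^q$. Then $\Sigma=\Lambda^*W\otimes\Delta$, where $\Delta=\C$ for even $p$, and $\Delta$ is the spinor module of $\R^q$ for odd $p$. Let $s\in\Delta$ be a highest weight vector, of weight $\sigma=0$ or $\sigma=(\frac12,\dots,\frac12)$. Let $Q$ and $P$ have highest weights $\sigma$ and $\sigma+f_1+f_2$, where $f_j$ are the standard weights of $\so(q)$.

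A highest weight in the tensor product of $S^2_0\C^q$ and the type of $Q$ is $2f_1$ plus a weight of $\Delta$, so its second coordinate is at most $\frac12$. Hence $|PAQ|^2$ vanishes on $\m_2$. On the other hand, let $0\ne w\in L$, and let $v_1,v_2\in\C^q$ have weights $f_1,f_2$. Then
\[
A=(w\otimes v_1)\wedge(w\otimes v_2)\in(\m_1)_\C
\]
maps $1\otimes s$ to a highest weight vector of weight $\sigma+f_1+f_2$. So $|PAQ|^2$ does not vanish on $\m_1$, and averaging gives $\pi_1\in\Hh$.

It remains to find some $H_\Psi$ that does not vanish on $\m_2$. If there were none, then $\Ii$ would be annihilated by the Lie algebra generated by $\g\oplus\m_2$. This algebra is $O(p)\times O(q)$-invariant and contains $[E_{12}\otimes B,E_{12}\otimes B']=E_{12}^2\otimes[B,B']$ for $B,B'\in S^2_0\R^q$. Since $p\ge3$, the matrix $E_{12}^2$ is not scalar, so this algebra is $\so(V)$. This contradicts $\pi_1\in\Hh$.
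\end{proof}

\subsection{Proofs of the positive results}

By Lemma \ref{lem:kappa} in the appendix, $\kappa(G)<1$ for all groups in (A), (B) and (C). Propositions \ref{prop:criterion} and \ref{prop:span} now show that they are strongly admissible. This is one half of Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:applications}]
If $\m$ is $G$-irreducible, then $H_\Psi=c\,\pi_\m$ and $|\nabla\Psi|^2=c|\xi|^2$ for some $c\ge0$. By Proposition \ref{prop:identity} and (\ref{eq:estimate}),
\[
(1-\kappa(G))|\nabla\Psi|^2\le2\big(|d\Psi|^2+|d^*\Psi|^2\big).
\]
For $\Ad(K)$ we have $\kappa\le3/h^\vee$, which gives (2). For $\Spin(9)$ we have $\kappa=3/4$. The invariant $8$-form is unique up to scale, so $*\Phi=\pm\Phi$ and $|d^*\Phi|=|d\Phi|$. This gives (1).

In (3), the structure is torsion-free, so the curvature takes values in $\g$. Every algebraic curvature tensor with values in $\g$ is a multiple of the curvature tensor $R_0$ of the symmetric space. This is the theorem of Simons \cite{Si} for groups that are not transitive on the sphere, and of Alekseevskii and Brown-Gray \cite{Al,BG} for $\Spin(9)$. Thus $R=fR_0$, where $R_0$ is parallel and has non-zero scalar curvature. The metric is Einstein, so $f$ is constant, and the claim follows from Cartan's theorem on locally symmetric spaces.
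\end{proof}

\begin{remark}
For $Sp(2)Sp(1)$ and $PSU(3)$ one finds $\kappa=1$. Then (\ref{eq:normal}) confines the torsion of a harmonic structure to the Cartan product of $V$ and $\m$, of dimension $64$ and $70$, respectively. This agrees with \cite{Sw,Wi}. By Theorem \ref{thm:bracket}, this component is detected by the Fr\"olicher-Nijenhuis bracket.
\end{remark}

\section{The exceptional groups}\label{sec:exceptions}

We now complete the proof of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:exception}
Let $\lambda\ne\lambda'$ be weights of $V_\C$ of multiplicity one such that $\lambda+\lambda'$ is neither zero nor a root of $\g$. Suppose that some $Z\in\tor$ satisfies
\begin{equation}\label{eq:test}
\lambda(Z)>\sum_{\beta\ne\lambda,\lambda'}\max\{\beta(Z),0\},
\end{equation}
where $\beta$ runs over the weights of $V_\C$ with multiplicities. Then $G$ is not strongly admissible.
\end{lemma}

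\begin{proof}
Let $u,u'\in V_\C$ have weights $\lambda,\lambda'$, and extend all operations complex linearly. Then $u\wedge u'$ is orthogonal to $\g_\C$, so $\xi:=u\otimes(u\wedge u')$ lies in $V_\C\otimes\m_\C$. For $\Psi\in\Ii$, (\ref{eq:action}) gives
\[
e_a\wedge\xi_a\Psi=u\wedge u'\wedge\imath_u\Psi .
\]
The form $\imath_u\Psi$ has weight $\lambda$. By (\ref{eq:test}), each monomial of weight $\lambda$ in a basis of weight vectors contains $u$ or $u'$. So the right-hand side vanishes. The real or the imaginary part of $\xi$ is a non-zero real solution.
\end{proof}

Table \ref{tab:exceptions} gives such data for every group listed in Theorem \ref{thm:main}. Here $\varepsilon,\varepsilon_i,f,f_j$ are the standard weights of the factors, $\so(5)$ is written as $\spp(2)$, and the coordinates of $Z$ that are not shown are zero. The last column contains the two sides of (\ref{eq:test}). In each row $\lambda+\lambda'$ is neither zero nor a root. This proves Theorem \ref{thm:main}. \qed

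\begin{table}[htbp]
\caption{}\label{tab:exceptions}
\footnotesize
\begin{tabular}{|c||c|c|c|c|}
\hline
$G$&non-zero weights of $V_\C$&$\lambda,\ \lambda'$&$Z$&(\ref{eq:test})\\\hline\hline
$U(m)$&$\pm\varepsilon_i$&$\varepsilon_1,\ \varepsilon_2$&$\varepsilon_1=\varepsilon_2=1$&$1>0$\\\hline
$SO(2)SO(q)$&$\pm\varepsilon\pm f_j$; $\pm\varepsilon$ for odd $q$&$f_1+\varepsilon,\ f_1-\varepsilon$&$f_1=1$&$1>0$\\\hline
$S(U(2)U(q))$&$\pm(\varepsilon_i+f_j)$&$\varepsilon_1+f_1,\ \varepsilon_2+f_1$&$f_1=1$&$1>0$\\\hline
$Sp(2)Sp(1)$&$\pm\varepsilon\pm f_j$&$\varepsilon+f_1,\ \varepsilon+f_2$&$\varepsilon=f_1=f_2=\frac12$&$1>0$\\\hline
$PSU(3)$&$\pm\alpha_1,\pm\alpha_2,\pm(\alpha_1+\alpha_2)$&$\alpha_1+\alpha_2,\ \alpha_1$&$\alpha_1=1$&$1>0$\\\hline
$SO(3)$&$\pm\varepsilon,\pm2\varepsilon$&$2\varepsilon,\ \varepsilon$&$\varepsilon=1$&$2>0$\\\hline
$SO(4)$&$\pm\varepsilon\pm f,\ \pm\varepsilon\pm3f$&$\varepsilon+3f,\ \varepsilon+f$&$\varepsilon=f=1$&$4>2$\\\hline
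$SO(3)SO(3)$&$\pm\varepsilon\pm f,\pm\varepsilon,\pm f$&$\varepsilon+f,\ \varepsilon$&$\varepsilon=f=1$&$2>1$\\\hline
$SO(5)$&$\pm2\varepsilon_i,\ \pm\varepsilon_1\pm\varepsilon_2$&$2\varepsilon_1,\ \varepsilon_1+\varepsilon_2$&$\varepsilon_1=1$&$2>1$\\\hline
$U(3)$&$\pm(\varepsilon_i+\varepsilon_j)$, $i\le j$&$2\varepsilon_1,\ \varepsilon_1+\varepsilon_2$&$\varepsilon_1=1$&$2>1$\\\hline
\end{tabular}
\end{table}

\begin{example}
In the first five rows of Table \ref{tab:exceptions}, $Z$ acts as a complex structure on a subspace $\R^4\subset V$ and as zero on its complement. So each invariant form is a sum of products of a form of type $(0,0)$, $(1,1)$ or $(2,2)$ on $\R^4$ with a form on $\R^{n-4}$.

On $\{(z,w)\in\C^2:|w|<1\}\times\R^{n-4}$ define a $G$-coframe by the standard coframe of $\R^{n-4}$ and the $(1,0)$-forms
\[
\zeta=\frac{dz+\bar w\,d\bar z}{\sqrt{1-|w|^2}},\qquad\zeta'=\sqrt{1-|w|^2}\,dw,
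\]
which correspond to $u$ and $u'$. The first factor is a Ricci-flat almost K\"ahler $4$-manifold of the kind found by Nurowski and Przanowski \cite{NP}. The forms
\[
\zeta\wedge\bar\zeta=dz\wedge d\bar z,\qquad\zeta'\wedge\bar\zeta',\qquad\bar\zeta\wedge\zeta'=(d\bar z+w\,dz)\wedge dw
\]
are closed, and hence so are all invariant forms. However, $d\zeta$ has the non-zero $(0,2)$-part $(1-|w|^2)^{-1}d\bar w\wedge\bar\zeta$. So the Levi-Civita connection form has a non-zero component along $u\wedge u'\in\m_\C$, and the structure is not torsion-free.

The two groups in Theorem \ref{thm:main} (3) have the same invariant forms as the larger groups $\tilde G=SO(5)$ and $\tilde G=Sp(2)Sp(1)$, respectively. For $0\ne A\in\tilde\g\cap\m$, the frame $\exp(x^1A)$ on $\R^n$ has constant invariant forms and non-zero torsion.
\end{example}

\section{Appendix}

\begin{lemma}\label{lem:kappa}
For all groups in the classes {\rm(A), (B), (C)} we have $\kappa(G)<1$. Moreover, $\kappa(\Ad(K))\le3/h^\vee$ and $\kappa(\Spin(9))=3/4$.
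\end{lemma}

\begin{proof}
The inner product on $\tor$ is
\begin{equation}\label{eq:norm}
|Z|^2=\tfrac12\sum_\beta\beta(Z)^2,
\end{equation}
where $\beta$ runs over the weights of $V_\C$ with multiplicities. Let $\lambda$ be a highest weight of $V_\C$. All weights lie in the convex hull of the Weyl orbits of $\pm\lambda$, so $\kappa(G)$ is the maximum of $(\lambda,\nu)$ over the weights $\nu$ of $\m_\C$. For a symmetric space $\lambda$ has multiplicity one, and since $\m\subset\Lambda^2V$,
\begin{equation}\label{eq:kappabar}
\kappa(G)\le\bar\kappa:=(\lambda,\lambda)+\max_{\beta\ne\lambda}(\lambda,\beta)<2(\lambda,\lambda).
\end{equation}

\emph{The exceptional symmetric spaces.} Let $r$ be the rank of $G$, and let $d$ be the number of weights conjugate to $\pm\lambda$. By (\ref{eq:norm}) we have $\sum_\beta(\beta,\beta)=2r$, so $(\lambda,\lambda)\le2r/d$. By (\ref{eq:kappabar}) it suffices that $d\ge4r$, and this holds in each case:
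\[
\begin{array}{c|ccccccccccc}
&\text{EI}&\text{EII}&\text{EIII}&\text{EIV}&\text{EV}&\text{EVI}&\text{EVII}&\text{EVIII}&\text{EIX}&\text{FI}&\text{FII}\\\hline
d&16&40&32&24&70&64&54&128&112&16&16\\
r&4&6&6&4&7&7&7&8&8&4&4
\end{array}
\]
For FII, i.e., $\Spin(9)$, we have $|Z|^2=2\sum\varepsilon_i^2$ and $\lambda=(\frac12,\frac12,\frac12,\frac12)$. The module $\m=\Lambda^3\R^9$ has highest weight $(1,1,1,0)$, so $\kappa=3/4$.

\emph{The adjoint groups.} Here $\lambda$ is the highest root, and (\ref{eq:norm}) is half the norm given by the Killing form. So $(\lambda,\lambda)=2/h^\vee$. Every other weight satisfies $(\lambda,\beta)\le\frac12(\lambda,\lambda)$, whence $\bar\kappa\le3/h^\vee$.

\emph{The classical symmetric spaces other than $\mathbb HP^m$.} Formula (\ref{eq:norm}) gives the following values, where $\beta$ realizes the maximum in (\ref{eq:kappabar}). In the third row, $\varepsilon_2$ is to be read as $0$ if $p=3$.
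\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
G&|Z|^2&\lambda,\ \beta&\bar\kappa\\\hline
SO(\ell),\ S^2_0&(\ell+2)\sum\varepsilon_i^2&2\varepsilon_1,\ \varepsilon_1+\varepsilon_2&\frac6{\ell+2}\\
Sp(\ell),\ \Lambda^2_0&(2\ell-2)\sum\varepsilon_i^2&\varepsilon_1+\varepsilon_2,\ \varepsilon_1+\varepsilon_3&\frac3{2\ell-2}\\
SO(p)SO(q)&q\sum\varepsilon_i^2+p\sum f_j^2&\varepsilon_1+f_1,\ \varepsilon_2+f_1&\frac2p+\frac1q\\
Sp(p)Sp(q)&2q\sum\varepsilon_i^2+2p\sum f_j^2&\varepsilon_1+f_1,\ \varepsilon_2+f_1&\frac1p+\frac1{2q}\\
U(\ell),\ S^2&(\ell+2)\sum\varepsilon_i^2+(\sum\varepsilon_i)^2&2\varepsilon_1,\ \varepsilon_1+\varepsilon_2&\frac{6\ell+2}{(\ell+1)(\ell+2)}\\
U(\ell),\ \Lambda^2&(\ell-2)\sum\varepsilon_i^2+(\sum\varepsilon_i)^2&\varepsilon_1+\varepsilon_2,\ \varepsilon_1+\varepsilon_3&\frac{3\ell-7}{(\ell-1)(\ell-2)}
\end{array}
\]
In the last two rows we used that the form $c\sum\varepsilon_i^2+(\sum\varepsilon_i)^2$ has the dual $(\varepsilon_i,\varepsilon_j)=\frac1c\big(\delta_{ij}-\frac1{c+\ell}\big)$.

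For $S(U(p)U(q))$ the weights are $\pm\beta_{ij}$, and $\tor$ is the space of $p\times q$ matrices $(a_i+b_j)$ with the Euclidean norm. Orthogonal projection onto it gives
\[
(\beta_{ij},\beta_{i'j'})=\frac{\delta_{ii'}}q+\frac{\delta_{jj'}}p-\frac1{pq},\qquad\text{so}\qquad\bar\kappa=1-\frac{(p-2)(q-1)}{pq}.
\]
All these values of $\bar\kappa$ are less than $1$ in the ranges given in (A), (B) and (C).

\emph{The remaining groups.} Here we use the weights of $\m_\C$ directly.
\begin{itemize}
\item For $Sp(m)Sp(1)$ we have $|Z|^2=2m\varepsilon^2+2\sum f_j^2$ and $\lambda=\varepsilon+f_1$. The highest weight of $\m_\C$ is $2\varepsilon+f_1+f_2$, so $\kappa=\frac1m+\frac12<1$ for $m\ge3$.
\item For $Sp(m)$, $m\ge2$, we have $|Z|^2=2\sum f_j^2$. The non-zero weights of $\m_\C$ are $\pm f_i\pm f_j$ with $i\ne j$, so $\kappa=\frac12$. For $SU(2)$ we have $\kappa=0$.
\item For $SU(m)$, $m\ge3$, we have $(\varepsilon_i,\varepsilon_j)=\delta_{ij}-\frac1m$. The non-zero weights of $\m_\C$ are $\pm(\varepsilon_i+\varepsilon_j)$ with $i\ne j$, so $\kappa=\max\{1-\frac2m,\frac2m\}<1$.
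\item For $G_2$ we have $\m\cong V$, and $6(\lambda,\lambda)=2r=4$ gives $\kappa=\frac23$.
\item For $\Spin(7)$ we have $|Z|^2=\sum\varepsilon_i^2$, $\lambda=(\frac12,\frac12,\frac12)$ and $\m=\R^7$, so $\kappa=\frac12$.\qedhere
\end{itemize}
\end{proof}

\end{document}
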